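\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title[The exact front position for log-singular non-linearities]{The exact front position in Fisher-KPP equations with log-singular non-linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the front, up to an error tending to zero, for Fisher-KPP equations in which $f(u)/u$ approaches $f'(0)$ very slowly. For $f(u)=u(1-A\log(\nu/u)^{1-r})$ with $1<r<3$, Bouin and Henderson found the leading term of the delay, which has order $t^{(3-r)/(1+r)}$. We compute every divergent term, throughout this range, and prove convergence to a single traveling wave. The delay is a sum of powers of $t$, whose number grows without bound as $r\to1$, and a logarithmic term. Its leading coefficient is given in closed form. These results follow from a formula for the front position, by quadratures, that allows $f(u)/u$ to converge arbitrarily slowly.
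\end{abstract}

\maketitle

\noindent{\bf Key-Words:} Reaction-diffusion equations, Bramson delay, traveling waves, WKB expansion\\
\noindent{\bf AMS Class. No:} 35K57, 35C07, 35B40, 35F21

\section{Introduction}

This paper concerns the position of the front in the Fisher-KPP equation
\be\label{e:main}
u_t=u_{xx}+f(u),\qquad f(u)=u\Big(1-G\Big(\log\frac1u\Big)\Big),
\ee
when $G$ decays slowly at infinity. The model case is
\be\label{e:model}
G(w)=A(w+\log\nu)^{1-r},\qquad\text{that is,}\qquad f(u)=u\Big(1-A\Big(\log\frac\nu u\Big)^{1-r}\Big),
\ee
where $r>1$, $A>0$, and $\nu=\exp(A^{1/(r-1)})$ is chosen so that $f(1)=0$.

When $f$ is $C^{1,\delta}$ near zero, the classical picture is due to Kolmogorov, Petrovskii and Piskunov \cite{KPP}, Uchiyama \cite{Uchiyama} and Bramson \cite{Bramson}: a localized solution approaches the minimal speed traveling wave, placed at $2t-\frac32\log t+x_\infty$. Bouin, Henderson and Ryzhik \cite{BHR} discovered that the delay can be much larger for non-linearities like \eqref{e:model}. Bouin and Henderson \cite[Theorem 1.2]{BH} then located the front up to $O(1)$ when $r\geq3$. For $1<r<3$, they showed that it is at
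\be\label{e:BH}
2t-\Theta_rA^\gamma t^\beta+o(t^\beta),\qquad \gamma=\frac2{1+r},\quad\beta=\frac{3-r}{1+r},
\ee
with $\Theta_r$ characterized through an ordinary differential equation. Our purpose is to replace the error $o(t^\beta)$ by $o(1)$ for every $r\in(1,3)$, and to do the same for far more singular non-linearities.

\subsection*{Setup and main results}
We always assume that $f\in C^1([0,1])$ and that $G$ is strictly decreasing on $[0,\infty)$, with $G(0)=1$ and $G(\infty)=0$. Let $U$ be the decreasing solution of
\[
U''+2U'+f(U)=0,\qquad U(-\infty)=1,\quad U(0)=\tfrac12,\quad U(\infty)=0
\]
(see \cite{KPP,AW}). The initial data is measurable and satisfies
\be\label{e:u0}
0\le u_0\le1,\qquad u_0\not\equiv0,\qquad u_0(x)\le Ce^{-\lambda x}\quad\text{for some }\lambda>1.
\ee
We say that \emph{$u$ converges to $U$ along $m(t)$} if there is $x_\infty\in\R$ such that
\be\label{e:conv}
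\lim_{t\to\infty}\ \sup_{x\ge0}\ \big|u(t,x)-U(x-m(t)-x_\infty)\big|=0.
\ee
If $\liminf_{x\to-\infty}u_0(x)>0$, as in \cite{BH}, the supremum in our results may be taken over $\R$, by Lemma \ref{l:rough}.(iii).

To state the result for \eqref{e:model}, set
\[
a=\frac1{r-1},\qquad\omega=1-\beta,\qquad b=A^a\,\frac{\sqrt\pi\,\Gamma(a+\frac12)}{\Gamma(a)},\qquad\alpha_j=4^{-j}\binom{2j}{j}.
\]
Define $\theta_j$ by requiring that $S(z)=1-\frac12\sum_{j\ge1}\theta_jz^j$ be the analytic solution, near $z=0$, of
\be\label{e:S}
S+\sum_{1\le j<1/\omega}\frac{\alpha_j}{1-j\omega}\,z^jS^{1-j\omega}=1.
\ee
Thus $\theta_1=1/\beta$ and, when $r<5/3$, $\theta_2=(2-\beta)/(4\beta(2\beta-1))$.

\begin{theorem}\label{t:model}
Let $1<r<3$, and let $u$ solve \eqref{e:main}--\eqref{e:model} with initial data satisfying \eqref{e:u0}. Then $u$ converges to $U$ along
\be\label{e:mmodel}
m(t)=2t-\sum_{1\le j<1/\omega}\theta_j\,b^{j\omega}\,t^{1-j\omega}-\Big(\frac{3r-1}{2(1+r)}+\mu\Big)\log t,
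\ee
where $\mu=4A^a/(1+r)$ if $r\in\{\frac53,\frac75,\frac97,\dots\}$ and $\mu=0$ otherwise. In particular, the constant in \eqref{e:BH} is
\be\label{e:Theta}
\Theta_r=\frac{1+r}{3-r}\bigg(\frac{\sqrt\pi\,\Gamma(a+\frac12)}{\Gamma(a)}\bigg)^{\frac{2(r-1)}{1+r}}.
\ee
It is strictly increasing in $r$, tends to $1$ as $r\to1$, and satisfies $(3-r)\Theta_r\to4$ as $r\to3$.
\end{theorem}

For $r>5/3$ the sum has a single term. For example,
\begin{align*}
r=2:\quad&m(t)=2t-3\big(\tfrac{\pi A}2\big)^{2/3}t^{1/3}-\tfrac56\log t,\\
r=\tfrac32:\quad&m(t)=2t-\tfrac53b^{2/5}t^{3/5}-\tfrac{35}{12}b^{4/5}t^{1/5}-\tfrac7{10}\log t,\qquad b=\tfrac{3\pi}4A^2.
\end{align*}
The properties of $\Theta_r$ were observed numerically in \cite{BH} and left open there. The extension to exponentially decaying data was also anticipated in \cite{BH}.

Theorem \ref{t:model} is a special case of a general formula. Assume that there are $\rho\in(0,1]$ and $C>0$ such that, for large $w$, the function $G$ is smooth and
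\be\label{e:H}
G''(w)\ge C^{-1}w^{-4+\rho},\qquad w|G'''(w)|+w^2|G''''(w)|\le CG''(w).
\ee
Fix $w_0\ge1$ so large that $G(w_0)\le1/100$ and \eqref{e:H} holds in a neighborhood of $[w_0,\infty)$. For $c<2$, let $\kappa_c(w)=\sqrt{(G(w)-1+c^2/4)_+}$ and
\be\label{e:I}
I(c)=\int_{w_0}^\infty\frac{2\kappa_c(w)}{1-G(w)}\,dw,\qquad
\Omega(c)=\int_{w_0}^\infty\frac{\kappa_c(w)}{c/2+\kappa_c(w)}\,\frac{dw}w.
\ee
We show below that, for $c$ close to $2$, $I$ is smooth and $I''>0$, and that $I'(c)\to\infty$ as $c\nearrow2$. For large $t$, let $\hat c(t)$ be the solution, close to $2$, of $I'(c)=t$.

\begin{theorem}\label{t:general}
Assume \eqref{e:u0} and \eqref{e:H}. Then the solution of \eqref{e:main} converges to $U$ along
\be\label{e:m}
m(t)=ct-I(c)-\frac{\log I''(c)-\Omega(c)}{c},\qquad c=\hat c(t).
\ee
\end{theorem}

We make three comments. First, \eqref{e:H} does not require any rate of decay of $G$. Besides \eqref{e:model} with $1<r<3$, it allows $G(w)=1/\log w$, $G(w)=1/\log\log w$, and so on.

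Second, the term $ct-I(c)$ is the Legendre transform of $I$, and it produces all the powers of $t$ in \eqref{e:mmodel}. The term $\Omega$ has a finite limit in the model case, but it cannot be dropped in general. For $G(w)=1/\log w$, one finds $\Omega(c)\sim\frac\pi2(1-c^2/4)^{-1/2}$.

Third, $\rho=0$ cannot be allowed. When $r=3$, formula \eqref{e:m} would give the delay $(1+\sqrt A)\log t$, whereas the true delay is $(1+\sqrt{A+1/4})\log t$ by \cite{BH}. We do not treat the diffusive regime $r\ge3$, and we do not obtain a rate in \eqref{e:conv}.

\subsection*{Related works}
The closest work is \cite{BH}, and to our knowledge \eqref{e:BH} is the most precise published result for $1<r<3$. The Hamilton-Jacobi equation in self-similar variables that is used there is the scaling limit of \eqref{e:HJ} below. The point at which its solution changes branch corresponds to our critical characteristic. Algebraic delays for the non-local Fisher-KPP equation were obtained in \cite{BHR} and by Penington \cite{Penington}. They also arise, for different reasons, in inhomogeneous media \cite{FZ,MZ,NRRpower,BGP}.

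Several of our tools are classical. The Hamilton-Jacobi approach to KPP fronts is due to Freidlin \cite{Freidlin} and Evans and Souganidis \cite{ES}. Our correction $h$ is the analogue of the WKB amplitude. The use of the level of the solution as an independent variable goes back to \cite{KPP,FM}. Matching an outer solution to a traveling wave by barriers is the method of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR,NRR}. The main difference from those works and from \cite{BH} is that our outer problem stays non-linear. The delay shifts the argument of $G$, and for small $r$ this feedback changes the front position by unbounded amounts.

\subsection*{Organization and notation}
In Section \ref{s:approx} we construct an approximate solution and show that its front is at \eqref{e:m}. Section \ref{s:front} contains the proof of Theorem \ref{t:general}, and Section \ref{s:model} that of Theorem \ref{t:model}. Two technical lemmas, independent of the rest, are in Section \ref{s:tech}.

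We write $F\lesssim\tilde F$, or $F=O(\tilde F)$, if $|F|\le C\tilde F$, and $F\simeq\tilde F$ if $F-\tilde F$ has a finite limit. Constants may depend on $G$, $w_0$ and $u_0$. We set $\delta=\rho/16$.

By \eqref{e:H}, $G''(w)$ and $G''(w')$ are comparable for $w\le w'\le2w$. Integrating from infinity, we get, for $w\ge w_0$,
\be\label{e:G}
|G'(w)|\lesssim|G'(2w)|,\qquad w^{-2+\rho}\lesssim w^2G''\lesssim w|G'|\lesssim G\le1.
\ee

\section{The approximate solution}\label{s:approx}

We begin with the heuristics. The function $W=-\log u$ solves $W_t+W_x^2+1-G(W)=W_{xx}$. Dropping the right hand side gives
\be\label{e:HJ}
W_t+W_x^2+1-G(W)=0.
\ee
The speed $c=-W_t/W_x$ of the level sets is constant along the characteristics of \eqref{e:HJ}. A characteristic with $c<2$ leaves the front, climbs to the level where $G=1-c^2/4$, and returns to the front at time $I'(c)$ and position $cI'(c)-I(c)$. The dropped term displaces the level sets by an amount $h$, which accounts for the rest of \eqref{e:m}. Finally, all characteristics that return late stay close to the \emph{critical} one, $c=2$, for a long time. This is why the initial data contributes only one constant.

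\subsection{The characteristics}
Let $k_0(c)=\sqrt{G(w_0)-1+c^2/4}$. Fix $c_0<2<c_1$ so close to $2$ that $0<k_0\le1/4$ and $|c-2|\le1/2$ on $[c_0,c_1]$, and
\[
p_1:=c_1/2+\sqrt{c_1^2/4-1}\le\lambda.
\]
For $c\in[c_0,c_1]$, we solve
\be\label{e:char}
Dx=2p,\qquad Dp=G'(w)p,\qquad Dw=p^2-1+G(w),\qquad(x,p,w)|_{t=0}=\big(0,\tfrac c2+k_0,w_0\big),
\ee
for as long as $w\ge w_0$. Here $D$ is the time derivative at fixed $c$. The quantity $p+(1-G(w))/p$ is conserved and equals $c$. Hence $k=p-c/2$ satisfies
\[
k^2=G(w)-1+c^2/4,\qquad Dw=2pk,\qquad Dk<0.
\]
In particular, $|k|\le1/4$ and $1/2\le p\le3/2$. The parameter $\sigma=x/2$ is comparable to $t$, and along each characteristic
\be\label{e:Newton}
w_\sigma=2k,\qquad w_{\sigma\sigma}=2G'(w).
\ee
If $c\ge2$, then $k>0$ for all times and $w\to\infty$. If $c<2$, the characteristic turns at the level $w^c$ where $G(w^c)=1-c^2/4$, and returns to $w_0$ at a finite time $\cT(c)$. Since $w^c\to\infty$, we have $\cT(c)\to\infty$ as $c\nearrow2$. We take $c_0$ so close to $2$ that $\cT>1$ on $[c_0,2)$.

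Let $J=\partial_cx$, at fixed $t$. Differentiating \eqref{e:char} in $c$ shows that $\Delta=\partial_cw-pJ$ solves $D\Delta=G'\Delta$ with $\Delta(0)=0$. Thus $\partial_cw=pJ$. Also $DJ=2\partial_cp$ and $D(\partial_cp/p)=G''pJ$, so that
\be\label{e:Jacobi}
J_{\sigma\sigma}=2G''(w)J,\qquad J|_{\sigma=0}=0,\qquad J_\sigma|_{\sigma=0}=1/k_0.
\ee
Hence $J$ is positive, increasing and convex in $\sigma$, while $w$ is positive and concave. It follows that
\be\label{e:mono}
J/\sigma\text{ and }J/w\text{ are nondecreasing along characteristics},\qquad Dw\le Cw/t.
\ee
In particular, $J\gtrsim t\gtrsim w$ for $t\ge1$. Since $k$ solves the same linear equation as $J$, we also have the Wronskian identity
\be\label{e:Wr}
kJ_\sigma-k_\sigma J=1.
\ee

Differentiating $w(\cT(c),c)=w_0$ gives $\cT'=J_\cT/(2k_0)>0$, where $J_\cT=J(\cT(c),c)$. So the labels $c$ present at a given time form an interval, on which $x$ and $w$ increase with $c$. We may therefore use any of $(t,c)$, $(t,x)$, $(t,w)$ as coordinates on the region covered by the characteristics. For $t\ge\cT(c_0)$, the variable $w$ ranges over $[w_0,w_1(t)]$, where $w_1(t)=w(t,c_1)$.

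We write $w=W(t,x)$ and $x=Y(t,w)$. Subscripts $x$ and $w$ denote derivatives at fixed $t$, and $\partial_t$ is taken at fixed $w$. Then $W_x=p$, the function $W$ solves \eqref{e:HJ}, and
\[
Y_w=1/p,\qquad\partial_tY=c,\qquad c_x=1/J,\qquad D=\partial_t+2pk\,\partial_w.
\]
Finally, define $s$ and the correction $h$ by
\be\label{e:h}
s=p_x=\frac{DJ}{2J}>0,\qquad Dh=-\frac sp,\qquad h|_{t=1}=0.
\ee
The approximate position of the level set $\{u=e^{-w}\}$ is $(Y+h)(t,w)$.

\subsection{Estimates along the characteristics}

\begin{lemma}\label{l:der}
For $t\ge1$, we have $s\lesssim w^{-1}$, $|s_x|\lesssim sw^{-1}$, $|s_{xx}|\lesssim sw^{-2}$, and
\[
|h_x|\lesssim w^{-1+\delta},\qquad|h_{xx}|\lesssim w^{-2+\delta},\qquad|c_x|\lesssim J^{-1},\qquad|c_{xx}|\lesssim w^{-1+\delta}J^{-1}.
\]
The last four bounds also hold for the derivatives in $w$.
\end{lemma}

\begin{proof}
At $t=1$, all quantities are bounded and $s$, $J$ are bounded below, by compactness. We differentiate $Dp=G'p$ in $x$, using $D(F_x)=(DF)_x-2sF_x$. This gives
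\be\label{e:Ric}
Ds=-2s^2+G's+G''p^2.
\ee
By \eqref{e:G}, $D(ws)\le w^{-1}(C+ws-2(ws)^2)$, so $ws$ is bounded. Differentiating twice more and using $DJ=2sJ$, we find
\begin{align*}
D(J^2s/p)&=(J^2/p)\,(2s^2+G''p^2),\\
D(J^3s_x/p)&=(J^3/p)\,(3G''ps+G'''p^3),\\
D(J^4s_{xx}/p)&=(J^4/p)\,(-6s_x^2+4G''ps_x+3G''s^2+6G'''p^2s+G''''p^4).
\end{align*}
The first identity yields $1+\int_1^tJ^2(s^2+G'')\,dt'\lesssim J^2s$, where the integral is along the characteristic. By \eqref{e:H}, the right hand side of the second is $O((J/w)J^2G'')$. As $J/w$ is nondecreasing and bounded below, integration gives $J^3|s_x|\lesssim(J/w)J^2s$. The right hand side of the third is then $O((J/w)^2J^2(s^2+G''))$, and so $J^4|s_{xx}|\lesssim(J/w)^2J^2s$.

Next, for $0\le n'<n$, we have $2J^nsw^{-n'}=(J/w)^{n'}J^{n-n'-1}DJ$. Therefore
\be\label{e:int}
1+\int_1^tJ^ns\,w^{-n'}dt'\lesssim J^nw^{-n'}.
\ee
For any function $F$,
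\[
D(JF_x)=J(DF)_x,\qquad D(J^2F_{xx})=J^2\big((DF)_{xx}-2s_xF_x\big).
\]
Take $F=h$, for which $|(Dh)_x|\lesssim s/w$ and $|(Dh)_{xx}|\lesssim s/w^2$. Then \eqref{e:int}, first with $(n,n')=(1,1-\delta)$ and then with $(2,2-\delta)$, gives the bounds on $h$. Taking $F=c$ gives $D(J^2c_{xx})=-2Js_x$, and \eqref{e:int} with $(1,1-\delta)$ bounds $c_{xx}$. The last claim follows from $\partial_w=p^{-1}\partial_x$.
\end{proof}

The next lemma says that a characteristic is either beyond the diffusive scale or returning at a definite speed.

\begin{lemma}\label{l:alt}
At every point with $t\ge1$, either $w\ge C^{-1}t^{1/2+2\delta}$ or $Dw\le-C^{-1}w^{-1+8\delta}$.
\end{lemma}

\begin{proof}
Let $\tilde w$ be the maximum of $w$ along the characteristic up to time $t$. By \eqref{e:Newton}, $w_{\sigma\sigma}\le-2|G'(\tilde w)|$ up to that time. Evaluating $w$ at the midpoint $\sigma/2$ gives $\tilde w\ge|G'(\tilde w)|\sigma^2/4\gtrsim\tilde w^{-3+\rho}t^2$. Hence $\tilde w\gtrsim t^{2/(4-\rho)}\ge t^{1/2+2\delta}$, which is the first alternative if $w\ge\tilde w/2$. Otherwise the characteristic has turned at $\tilde w>2w$. Then $k<0$ and
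\[
k^2=G(w)-G(\tilde w)\ge w|G'(2w)|\gtrsim w^{-2+16\delta}.\qedhere
\]
\end{proof}

A bar denotes values on the critical characteristic: $\bar x(t)=x(t,2)$, $\bar J(t)=J(t,2)$, and so on. For $R>0$, the \emph{$R$-window} at time $t$ is the set $|x-\bar x(t)|\le R\sqrt t$.

\begin{lemma}\label{l:crit}
We have $\bar w\gtrsim t^{1/2+2\delta}$, $\bar s\lesssim1/t$ and $tG'(\bar w)\to0$. For fixed $R$ and large $t$, the $R$-window is covered by characteristics. Uniformly on it, as $t\to\infty$,
\[
p\to1,\qquad w/\bar w\to1,\qquad s/\bar s\to1,\qquad J/\bar J\to1,\qquad h-\bar h\to0.
\]
\end{lemma}

\begin{proof}
Here $\bar k=\sqrt{G(\bar w)}$ is positive and decreases to $0$. Thus $\bar p\to1$, $\bar w=o(t)$, and Lemma \ref{l:alt} gives the lower bound on $\bar w$. Also $\bar w\ge2\sigma\bar k\ge t\sqrt{G(\bar w)}$. By \eqref{e:G}, this implies $t|G'(\bar w)|\lesssim\sqrt{G(\bar w)}\to0$ and $G''(\bar w)\lesssim t^{-2}$. Then \eqref{e:Ric} gives $D(t\bar s)\le t^{-1}(C+t\bar s-2(t\bar s)^2)$, so $t\bar s$ is bounded.

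Since $\sqrt t\ll\bar w\ll t\lesssim w_1(t)$ and $W_x\le3/2$, the window is covered and $w/\bar w\to1$ on it. By Lemma \ref{l:der}, the $x$-derivatives of $p$, $\log s$, $\log J$ and $h$ are $O(\bar w^{-1+\delta})=o(t^{-1/2})$ there.
\end{proof}

\subsection{The front of the approximate solution}
Along a characteristic, $d(x-ct)=dw/p$. We have $p=c/2+\kappa_c$ on the way out and $p=c/2-\kappa_c$ on the way back, and the product of these two values is $1-G$. Hence
\be\label{e:return}
x(\cT(c),c)=c\cT(c)-I(c).
\ee
So $I$ is smooth on $[c_0,2)$. Differentiating \eqref{e:return} and using $\cT'=J_\cT/(2k_0)$, we obtain
\be\label{e:Ipp}
I'=\cT,\qquad I''=J_\cT/(2k_0)>0.
\ee
This justifies the definition of $\hat c(t)$, which is the label at $(t,w_0)$.

\begin{proposition}\label{p:front}
Fix $L\ge w_0$, and let $m$ be as in \eqref{e:m}. At the point $(t,w)=(t,L)$ we have $c<2$ for large $t$. As $t\to\infty$,
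\[
c\to2,\qquad p\to1-\sqrt{G(L)},\qquad\partial_th\to0,\qquad Y+h\simeq m(t).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:alt}, $k<0$ at $(t,L)$ for large $t$, and so $\hat c(t)\le c<2$. This gives the first two limits, and also $Y(t,L)\simeq Y(t,w_0)$ because $Y_w=1/p$. Integrating \eqref{e:Wr}, we find
\be\label{e:J}
J=\kappa_c\int_{w_0}^w\frac{dw'}{2\kappa_c^3}\quad\text{on the way out},\qquad
J=\kappa_c\Big(\frac{J_\cT}{k_0}+\int_{w_0}^w\frac{dw'}{2\kappa_c^3}\Big)\quad\text{on the way back}.
\ee
Note that $J_\cT\gtrsim\cT(c)\to\infty$ as $c\nearrow2$.

{\bf Step 1: the value of $h$ at $w_0$.} Let $\zeta=k/p=k/(c/2+k)$. Since $1/(2p)=(1-\zeta)/c$, \eqref{e:h} and \eqref{e:Ipp} give, as $c\nearrow2$,
\[
c\,h(\cT(c),w_0)\simeq-\log I''(c)+\int_1^{\cT(c)}\zeta\,d\log J.
\]
We split the integral at the turning time, where $\zeta=0$, and use $k$ as the variable of integration.

On the way out, write $\log J=\log w+\log(J/w)$. The first term contributes $\Omega(c)$, up to a convergent quantity. After an integration by parts, the second contributes
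\[
-\zeta\log(J/w)\big|_{t=1}+\int_0^{k(1,c)}\log(J/w)\,\partial_k\zeta\,dk.
\]
By \eqref{e:mono} and \eqref{e:J}, $C^{-1}\le J/w\le1/(2k^2)$, and $J/w$ converges as $c\nearrow2$ for each fixed $k>0$. So this contribution has a finite limit, by dominated convergence.

The way back contributes $\int_{-k_0}^0\log(J/J_\cT)\,\partial_k\zeta\,dk$, again by parts. By \eqref{e:J} and the monotonicity of $J$, we have $|k|/k_0\le J/J_\cT\le1$, and $J/J_\cT\to|k|/k_0(2)$ for fixed $k$. This contribution also has a finite limit. Together with \eqref{e:return}, we conclude that $(Y+h)(t,w_0)\simeq m(t)$.

{\bf Step 2: other levels.} Fix $w\ge w_0$, and let $\cT_w(c)$ be the time at which the characteristic crosses $w$ on the way back. The difference $\cT-\cT_w=\int_{w_0}^wdw'/(2p\kappa_c)$ is smooth up to $c=2$. By \eqref{e:h} and the second formula in \eqref{e:J},
\be\label{e:F}
h(\cT_w(c),w)-h(\cT(c),w_0)=F_w(c,1/J_\cT),
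\ee
where $F_w$ is smooth near $(2,0)$. By Lemma \ref{l:der}, $\partial_t(c_x)=-2s/J-2kc_{xx}=O(1/J)$, so the derivative of $1/J_\cT$ in $c$ is $\cT'\,O(1/J_\cT)=O(1)$. Differentiating \eqref{e:F}, we get
\[
(\cT'+O_w(1))\,\partial_th(\cT_w,w)=\cT'\,\partial_th(\cT,w_0)+O_w(1).
\]
Now $\cT'\to\infty$, and $\partial_th=-s/p-2pkh_w=O(w^{-1+\delta})$ everywhere. Hence
\[
\partial_th(\cT_w,w)-\partial_th(\cT,w_0)\to0.
\]
It follows that $\limsup_{t\to\infty}|\partial_th(t,w_0)|\lesssim w^{-1+\delta}$. As $w$ is arbitrary, $\partial_th(t,w_0)\to0$, and then $\partial_th(t,L)\to0$. Finally, $\cT-\cT_L$ is bounded, so \eqref{e:F} yields $h(t,L)\simeq h(t,w_0)$.
\end{proof}

\section{The front location - Proof of Theorem \ref{t:general}}\label{s:front}

The proof has three parts. Barriers built from $Y+h$ first locate the solution up to $O(1)$. A Liouville argument then shows that, along a sequence of times, the error is almost constant near the critical characteristic. Finally, we restart the barriers at such a time, and they carry this constant to the front.

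\subsection{The barriers}
Fix a smooth $\Psi:\R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. The parameters of the barriers are a level $L$, a starting time $T$, shifts $\ell^\pm\in\R$, and
\[
\eta\in(0,\tfrac12),\qquad K\ge1,\qquad M\in\{0\}\cup[1,\infty).
\]
Let $d=K\sqrt T/\bar J(T)$. By Lemma \ref{l:crit} and $c_x=1/J$, for large $T$,
\be\label{e:d}
\text{the labels $|c-2|\le d$ lie in the $2K$-window at time $T$.}
\ee
For $t\ge T$ and $L\le w\le w_1(t)$, define $\psi=\psi_1+\psi_2+\psi_3+\psi_4$, where
\begin{align*}
\psi_1&=w^{-\delta}-t^{-\delta/2},&\psi_2&=L^{-\delta}\big(1-L^{3\delta-1}(w-L)\big)_+^3,\\
\psi_3&=\vartheta\,t\,(c-2)_+^4,&\psi_4&=M\Psi\Big(\frac{c-2}d\Big)+C_*\frac{M^2}{K^2}\Big(1-\frac Tt\Big).
\end{align*}
The constants $\vartheta$ and $C_*$ are fixed below, independently of the parameters. The term $\psi_1$ absorbs the error of the approximation, $\psi_2$ allows us to attach a traveling wave at $w=L$, and $\psi_3$ handles the far boundary. The term $\psi_4$ makes room, at time $T$, away from the critical characteristic. Set
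\[
X^\pm=Y+h+\ell^\pm\pm\psi,\qquad\xi^\pm(t)=X^\pm(t,L)-U^{-1}\Big(\frac{e^{-L}}{1\pm\eta}\Big),
\]
and
\[
u^\pm(t,x)=\begin{cases}\min\{1,(1\pm\eta)U(x-\xi^\pm(t))\}&\text{if }x\le X^\pm(t,L),\\ e^{-w}&\text{if }x=X^\pm(t,w),\ L\le w\le w_1(t).\end{cases}
\]
For $x>X^\pm(t,w_1(t))$, we put $u^+=e^{-w_1(t)}$ and $u^-=0$.

\begin{proposition}\label{p:barrier}
There are $\vartheta,C_*,L_0>0$ with the following property. Given $L\ge L_0$, $\eta$, $K$, $M$ and $\ell_0\ge0$, there is $T_0$ such that, if $T\ge T_0$, $\ell^+\ge-\ell_0$ and $\ell^-\le\ell_0$, then $X^\pm_w>0$. If, in addition,
\be\label{e:order}
u^-(t,x)\le u(t,x)\le u^+(t,x)\qquad\text{for all }x\ge0
\ee
holds at $t=T$, then it holds for all $t\ge T$.
\end{proposition}

We postpone the proof to Section \ref{s:barrier} and first deduce the theorem.

\subsection{The front up to a bounded error}
Fix $L\ge L_0$ and $\eta$. Take $M=\ell_0=0$, $T=T_0$ and $\ell^\pm=\pm\ell_1$. If $\ell_1$ is large, then $u^-(T,\cdot)$ vanishes on $[0,\infty)$. Also, $u^+(T,\cdot)$ is a translate by $\ell_1$ of a function that equals $1$ on a left half-line and has a positive infimum, while $u(T,x)\to0$ as $x\to\infty$ by Lemma \ref{l:rough}. So \eqref{e:order} holds at time $T$, and hence at all later times, for some $\ell_1=\ell_1(L,\eta)>0$. We call these the \emph{rough barriers}.

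On any fixed $R$-window, $|c-2|\lesssim R\sqrt t/\bar J\lesssim R/\sqrt t$. Therefore
\be\label{e:psiwindow}
\psi_1+\psi_2+\psi_3\to0\quad\text{uniformly on each window, as }t\to\infty.
\ee
Since also $h-\bar h\to0$ there, the rough barriers (for any one choice of $L$ and $\eta$) show that
\[
z(t,x):=u(t,x+\bar h(t))\,e^{W(t,x)}
\]
satisfies
\be\label{e:zbound}
|\log z|\le C\quad\text{on the $R$-window, for $t\ge t_R$},
\ee
with $C$ independent of $R$.

\subsection{The solution near the critical characteristic}

\begin{lemma}\label{l:Liouville}
There are $T_n\to\infty$ and $\ell\in\R$ such that $\log z(T_n,\cdot)\to\ell$ uniformly on the $R$-window, for every $R$.
\end{lemma}

\begin{proof}
Let $\xi=x-\bar x(t)$. Using \eqref{e:main}, \eqref{e:HJ} and $\bar h'=-\bar s/\bar p$, we find that, in the variables $(t,\xi)$,
\[
z_t+(2\bar s\xi+B)z_\xi=z_{\xi\xi}+qz,
\]
where
\[
B=2(p-\bar p-\bar s\xi)+\bar s/\bar p,\qquad q=G(W)-G(W-\log z)-s+p\bar s/\bar p.
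\]
On the $R$-window, Lemmas \ref{l:der} and \ref{l:crit}, together with \eqref{e:G} and \eqref{e:zbound}, give
\[
|B|\lesssim\frac{R^2}{\bar w}+\frac1t=o(t^{-1/2}),\qquad|q|\lesssim|G'(\bar w)|+R\sqrt t\Big(\frac1{t\bar w}+\frac1{t^2}\Big)=o(t^{-1}).
\]
For large $T$ and $1\le t\le T$, let
\[
\jmath(t)=\frac{\bar J(t)}{\bar J(T)}\le1,\qquad y=\frac\xi{\jmath(t)\sqrt T},\qquad\tau=-\frac1T\int_t^T\frac{dt'}{\jmath(t')^2}.
\]
Since $\jmath'=2\bar s\jmath$, the equation becomes
\[
z_\tau+\sqrt T\jmath B\,z_y=z_{yy}+T\jmath^2q\,z.
\]
By \eqref{e:mono}, $\jmath(t)\lesssim t/T$, so $|\tau|\gtrsim T/t-1$. Hence each compact subset of $\{\tau\le0,\ y\in\R\}$ corresponds, for large $T$, to times comparable to $T$ and to a fixed window. On such a set, the coefficients $\sqrt T\jmath B$ and $T\jmath^2q$ tend to zero uniformly as $T\to\infty$.

By \eqref{e:zbound} and interior parabolic estimates, $z$ converges locally uniformly on $(-\infty,0]\times\R$ along some sequence $T_n\to\infty$. The limit is an ancient solution of the heat equation with values in $[e^{-C},e^C]$, so it is a positive constant. Setting $\tau=0$ finishes the proof.
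\end{proof}

\subsection{Convergence to a single wave}

\begin{proof}[Proof of Theorem \ref{t:general}]
Fix $L\ge L_0$ and $\eta\in(0,\frac12)$, and let $\ell_1$ be the shift of the corresponding rough barriers. With $T_n$ and $\ell$ from Lemma \ref{l:Liouville}, choose
\[
\ell^\pm=\ell\pm\eta,\qquad M=\ell_1+|\ell|+1,\qquad K\ge1\text{ such that }C_*M^2/K^2\le\eta,\qquad T=T_n.
\]
We claim that \eqref{e:order} holds at $t=T$ if $n$ is large.

First consider levels $w$ at which $|c-2|\ge d$, so that $\psi_4=M$. There $X^+$ is larger, and $X^-$ is smaller, than for the rough barriers. By \eqref{e:d} and $d\to0$, these levels include $w=L$ and $w=w_1(T)$. Since the rough barriers are nonincreasing in $x$, they imply \eqref{e:order} at the points $X^\pm(T,w)$ for all such $w$. They also imply it to the left of $X^\pm(T,L)$ and to the right of $X^\pm(T,w_1(T))$.

At the remaining levels, $x=Y(T,w)$ lies in the $2K$-window. By \eqref{e:psiwindow} and Lemma \ref{l:crit},
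\[
X^\pm(T,w)=x+\bar h(T)+\ell\pm y^\pm\qquad\text{with }\eta/2\le y^\pm\le M+1.
\]
Since $W_x\to1$ on each window, Lemma \ref{l:Liouville} gives, uniformly in these levels,
\[
\log u(T,X^\pm(T,w))=\ell-W(T,x+\ell\pm y^\pm)+o(1)=-w\mp y^\pm+o(1).
\]
This proves the claim.

Fix such an $n$, large enough that Proposition \ref{p:barrier} applies. For $t\ge T$ and $x\ge0$, we obtain
\be\label{e:sandwich}
(1-\eta)U(x-\xi^-(t))-e^{-L}\le u(t,x)\le(1+\eta)U(x-\xi^+(t))+e^{-L}.
\ee
At $w=L$ the label tends to $2$ from below. Hence $\psi_3$ and $\Psi((c-2)/d)$ eventually vanish there, and
\[
\limsup_{t\to\infty}|\psi(t,L)|\le2L^{-\delta}+\eta.
\]
By Proposition \ref{p:front}, the limit
\[
x_L=\lim_{t\to\infty}\big[(Y+h)(t,L)-m(t)\big]+\ell-U^{-1}(e^{-L})
\]
exists, and it does not depend on $\eta$. Letting $t\to\infty$ and then $\eta\to0$ in \eqref{e:sandwich}, we find
\[
\limsup_{t\to\infty}\ \sup_{x\ge0}\big|u(t,x)-U(x-m(t)-x_L)\big|\lesssim L^{-\delta}.
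\]
Proposition \ref{p:front} also gives $m(t)/t\to2$. We may thus evaluate at $x=m(t)+x_L$ to get $|U(0)-U(x_L-x_{L'})|\lesssim L^{-\delta}+L'^{-\delta}$ for all $L,L'\ge L_0$. So $x_L$ has a limit $x_\infty$ as $L\to\infty$, and \eqref{e:conv} follows.
\end{proof}

\subsection{The proof of Proposition \ref{p:barrier}}\label{s:barrier}
In this proof, implicit constants do not depend on the parameters. The notation $o(1)$ refers to the limit $T\to\infty$, uniformly in $t\ge T$, with the other parameters fixed.

\smallskip
{\bf Step 1: the region $L<w<w_1(t)$.} If $X_w>0$ and $v$ is defined by $v(t,X(t,w))=e^{-w}$, then
\[
v_t-v_{xx}-f(v)=\frac v{X_w}\cN[X],\qquad\cN[X]=\partial_tX-\frac{X_{ww}}{X_w^2}-\frac1{X_w}-(1-G)X_w.
\]
Recall that $Y_w=1/p$, $Y_{ww}=-s/p^3$ and $\partial_tY=p+(1-G)/p$. If $|\phi_w|\le1/4$, then $(Y+\phi)_w>0$, and a Taylor expansion gives
\[
\cN[Y+\phi]=D\phi+\frac sp+O\big(Q[\phi]+s^2\big),\qquad Q[\phi]:=|\phi_{ww}|+\phi_w^2.
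\]
We take $\phi=h+\ell^\pm\pm\psi$ and use $Dh=-s/p$ and Lemma \ref{l:der}. There is then $C_0$ such that, provided $|h_w|+|\psi_w|\le1/4$,
\be\label{e:N}
\pm\cN[X^\pm]\ge\sum_{i=1}^4\big(D\psi_i-C_0Q[\psi_i]\big)-C_0\cE,\qquad\cE:=w^{-2+5\delta}+t^{-2}.
\ee
We show that $D\psi_i-C_0Q[\psi_i]\ge-C\cE$ for $i=2,3,4$.

The function $\psi_2$ is nonincreasing in $w$ and vanishes for $w\ge2L$. It satisfies $|\psi_{2,w}|\lesssim L^{-1+2\delta}$ and $Q[\psi_2]\lesssim w^{-2+5\delta}$. For large $T$, Lemma \ref{l:alt} gives $Dw<0$ on $[L,2L]$, so $D\psi_2\ge0$.

Write $\psi_3=t\chi(c)$, so that $D\psi_3=\chi$. By Lemma \ref{l:der} and $J\gtrsim t$, we have $|\psi_{3,w}|\lesssim\chi'\lesssim\vartheta$ and, for $\vartheta\le1$,
\[
Q[\psi_3]\lesssim\chi'^2+\frac{\chi''}t+\chi'w^{-1+\delta}\lesssim\sqrt\vartheta\,\chi+\cE.
\]
We fix $\vartheta$ so small that $C_0Q[\psi_3]\le\chi+C\cE$ and $|\psi_{3,w}|\le1/8$.

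For $|c-2|\le d$ and $t\ge T$, we have $J(t,c)\gtrsim\bar J(T)\,t/T$, by \eqref{e:mono}, \eqref{e:d} and Lemma \ref{l:crit}. Thus $1/(dJ)\lesssim\sqrt T/(Kt)$ on the support of $\Psi'((c-2)/d)$, and
\be\label{e:psi4}
|\psi_{4,w}|\lesssim\frac{M\sqrt T}{Kt},\qquad Q[\psi_4]\lesssim\frac{M^2T}{K^2t^2}+\cE.
\ee
Since $D\psi_4=C_*M^2T/(K^2t^2)$, it suffices to fix $C_*$ large. These bounds also show that $|h_w|+|\psi_w|\le1/4$ if $L_0$ and $T$ are large.

It remains to consider $\psi_1$. We have $Q[\psi_1]\lesssim\cE$ and
\[
D\psi_1=-\delta w^{-1-\delta}Dw+\tfrac\delta2t^{-1-\delta/2}.
\]
In the first alternative of Lemma \ref{l:alt}, we use $Dw\le Cw/t$ to get $D\psi_1\ge\frac\delta4t^{-1-\delta/2}$ for large $t$. In this case $\cE\lesssim t^{-(2-5\delta)(1/2+2\delta)}\le t^{-1-7\delta/8}$, because $\delta\le1/16$. In the second alternative, $D\psi_1\gtrsim w^{-2+7\delta}+t^{-1-\delta/2}$. In both cases, $D\psi_1/\cE$ is as large as we wish once $L_0$ and $T$ are large. Hence \eqref{e:N} gives $\pm\cN[X^\pm]\ge0$. So, in this region, $u^+$ is a supersolution and $u^-$ is a subsolution.

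\smallskip
{\bf Step 2: the region $x<X^\pm(t,L)$.} Near $w=L$ we have $\psi_3=0$. By \eqref{e:psi4}, $\partial_t\psi_4=D\psi_4-2pk\psi_{4,w}=o(1)$. Proposition \ref{p:front} then gives $\dot\xi^\pm=2+o(1)$. Let $g(u)=G(\log\frac1u)$, which is strictly increasing. The function $v=(1\pm\eta)U(x-\xi^\pm)$ satisfies, where $v\le1$,
\[
v_t-v_{xx}-f(v)=(1\pm\eta)(2-\dot\xi^\pm)U'+v\big(g(v)-g(U)\big).
\]
Here $v\ge e^{-L}$, so $\pm v(g(v)-g(U))$ is bounded below by a positive constant depending on $L$ and $\eta$. For large $T$, the right hand side therefore has the sign $\pm$. Taking the minimum with the solution $1$ preserves the supersolution property.

\smallskip
{\bf Step 3: the junction.} Just to the left of $X^\pm(t,L)$, Lemma \ref{l:wave} and \eqref{e:G} give
\[
-\frac{u^\pm}{u_x^\pm}=\frac1{1-\sqrt{G(L)}}+O(L^{-1}).
\]
Just to the right, Proposition \ref{p:front}, Lemma \ref{l:der} and $\psi_{2,w}(L)=-3L^{-1+2\delta}$ give
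\[
-\frac{u^\pm}{u_x^\pm}=X_w^\pm(t,L)=\frac1{1-\sqrt{G(L)}}\mp3L^{-1+2\delta}+O(L^{-1+\delta})+o(1).
\]
For large $L_0$ and $T$, the function $u^+$ thus has a concave corner and $u^-$ has a convex one. So neither $u-u^+$ nor $u^--u$ can have a local maximum in $x$ at the junction.

\smallskip
{\bf Step 4: the lateral boundaries.} For large $T$, we have $u^+(t,0)=1$, since $\xi^+(t)\to\infty$ uniformly in $\ell^+\ge-\ell_0$. Also $u^-(t,0)\le1-\eta\le u(t,0)$, by Lemma \ref{l:rough}.(iii).

Along the characteristic $c=c_1$ we have $p\to p_1>1$ and $s\to0$. Hence $Y+h=2p_1t+o(t)$ there, and $w_1(t)=(p_1^2-1)t+o(t)$. With $\vartheta'=\vartheta(c_1-2)^4$, it follows that
\[
X^+(t,w_1(t))\ge(2p_1+\vartheta')t-o(t),\qquad X^-(t,w_1(t))\le(2p_1-\vartheta')t+o(t).
\]
For $x\ge X^+(t,w_1(t))$ and large $T$, Lemma \ref{l:rough}.(i) yields
\[
u(t,x)\le e^{(1-p_1^2-p_1\vartheta')t+o(t)}\le e^{-w_1(t)}.
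\]
Next, fix $c'$ with $\max\{2,2p_1-\vartheta'\}<c'<2p_1$. For $0\le x\le X^-(t,w_1(t))$ and large $T$, Lemma \ref{l:rough}.(ii) yields
\[
u(t,x)\ge e^{(1-c'^2/4)t-o(t)}\ge e^{-w_1(t)}.
\]
The comparison principle in the domains $\{t\ge T,\ 0\le x\le X^\pm(t,w_1(t))\}$ now gives \eqref{e:order}. \qed

\section{The model non-linearity - Proof of Theorem \ref{t:model}}\label{s:model}

The function \eqref{e:model} satisfies \eqref{e:H} with $\rho=\min\{1,3-r\}$. So we only need to expand \eqref{e:m}. Let $c=\hat c(t)$, $E=1-c^2/4$ and $\Lambda(t)=ct-I(c)$. Then $\Lambda'=c=2\sqrt{1-E}$. By \eqref{e:return} and \eqref{e:Newton}, $\Lambda$ is twice the $\sigma$-duration of the characteristic:
\be\label{e:Lambda}
\Lambda=2\int_{w_0}^{w^c}\frac{dw}{\sqrt{G(w)-E}}=2bE^{-1/\omega}-R(E),\qquad R(E)=2\int_0^{w_0+\log\nu}\frac{dy}{\sqrt{Ay^{1-r}-E}}.
\ee
Here we used $1/\omega=a+\frac12$ and the Beta integral
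\[
\int_0^{(A/E)^a}\frac{dy}{\sqrt{Ay^{1-r}-E}}=aA^a\int_E^\infty\frac{g^{-a-1}}{\sqrt{g-E}}\,dg=bE^{-a-1/2}.
\]
The function $R$ is smooth near $E=0$.

{\bf The Legendre transform.} Let $y=2bE^{-1/\omega}$, so that $y\simeq\Lambda$ and $y\sim2t$. Integrating $2\,dt=(1-E)^{-1/2}(dy-R'(E)\,dE)$ and using $(1-E)^{-1/2}=\sum_{j\ge0}\alpha_jE^j$, we obtain
\be\label{e:inv}
2t\simeq\Phi(y)+\mu\log y,\qquad\Phi(y):=y+\sum_{1\le j<1/\omega}\frac{\alpha_j(2b)^{j\omega}}{1-j\omega}\,y^{1-j\omega}.
\ee
The logarithm appears only when $N=1/\omega$ is an integer, that is, when $r=(2N+1)/(2N-1)$ with $N\ge2$. Its coefficient is then
\[
2b\alpha_N=\frac{2b\,\Gamma(a+1)}{\sqrt\pi\,\Gamma(a+\frac32)}=\frac{4A^a}{1+r}=\mu.
\]
By \eqref{e:S}, $\tilde y=2tS((b/t)^\omega)$ solves $\Phi(\tilde y)=2t$. Since $\Phi'=1+O(t^{-\omega})$ between $y$ and $\tilde y$, \eqref{e:inv} gives $y\simeq\tilde y-\mu\log t$. The terms of the series for $\tilde y$ with $j\ge1/\omega$ add up to a convergent quantity. Hence
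\[
\Lambda\simeq2t-\sum_{1\le j<1/\omega}\theta_jb^{j\omega}t^{1-j\omega}-\mu\log t.
\]

{\bf The remaining terms.} From \eqref{e:Lambda}, we have $t\sim bE^{-1/\omega}$ and
\[
I''(c)=\frac{dt}{dc}=-\frac12\frac{d\Lambda}{dE}\sim\frac b\omega E^{-1-1/\omega}.
\]
As $2-c=O(t^{-\omega})$, it follows that
\[
\frac{\log I''(c)}c\simeq\frac{1+\omega}2\log t=\frac{3r-1}{2(1+r)}\log t.
\]
Finally, $\Omega(c)$ converges as $c\nearrow2$ by dominated convergence, because $\int^\infty\sqrt G\,dw/w<\infty$. This proves \eqref{e:mmodel}.

{\bf The constant $\Theta_r$.} The term $j=1$ in \eqref{e:mmodel} is $\beta^{-1}b^\omega t^\beta$, and $a\omega=\gamma$. This gives \eqref{e:Theta}. In terms of $a\in(\frac12,\infty)$,
\[
\log\Theta_r=\log\frac{2a+1}{2a-1}+\frac{2F(a)}{2a+1},\qquad F(a)=\log\frac{\sqrt\pi\,\Gamma(a+\frac12)}{\Gamma(a)}.
\]
The two limits follow from $F(\frac12)=0$ and $F(a)=O(\log a)$ as $a\to\infty$. Since $\Gamma'/\Gamma$ is increasing and grows by $1/a$ between $a$ and $a+1$, we have $0<F'<1/a$, and so $F>0$. Therefore
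\[
\frac d{da}\log\Theta_r<-\frac4{4a^2-1}+\frac2{a(2a+1)}<0.
\]
As $a$ is decreasing in $r$, the proof is complete. \qed

\section{Two technical lemmas: rough bounds on $u$ and the decay of $U$}\label{s:tech}

\begin{lemma}\label{l:rough}
Assume \eqref{e:u0}.
\begin{enumerate}[(i)]
\item For $0<p\le\lambda$, we have $u(t,x)\le Ce^{-px+(1+p^2)t}$.
\item For $c'>2$, we have $\inf_{0\le x\le c't}u(t,x)\ge e^{(1-c'^2/4)t-o(t)}$ as $t\to\infty$.
\item As $t\to\infty$, $u(t,0)\to1$. If $\liminf_{x\to-\infty}u_0>0$, then $u\to1$ uniformly on $x\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f(u)\le u$, the right hand side of (i) is a supersolution, and it lies above $u_0$ for large $C$.

For (ii), fix $\e>0$ and $R$ with $\pi^2/(4R^2)\le\e$. For $v\in[0,c'+\e]$, let $y=x-v(t-1)$ and consider
\[
\e'\exp\Big\{\Big(1-2\e-\frac{(c'+\e)^2}4\Big)(t-1)-\frac{vy}2\Big\}\cos\frac{\pi y}{2R},\qquad t\ge1,\quad|y|\le R.
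\]
For $\e'$ small, independently of $v$, this function takes values in an interval where $f(u)\ge(1-\e)u$, and it lies below $u$ at $t=1$. It is then a subsolution. We evaluate it at $y=0$ and let $\e\to0$.

For (iii), we use the hair-trigger effect \cite{AW}: when $f>0$ on $(0,1)$ and $f'(0)>0$, every nonzero solution with values in $[0,1]$ tends to $1$ locally uniformly. For the second claim, compare $u$ with the solution starting from $\e\mathbf 1_{(-\infty,-1/\e)}$, which is decreasing in $x$.
\end{proof}

\begin{lemma}\label{l:wave}
Assume \eqref{e:H}. At the point where $U=e^{-w}$, we have $-U'/U=1-\sqrt{G(w)}+O(1/w)$ as $w\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa=1+U'/U<1$, viewed as a function of $w$. Since $(e^x(U'+U))'=e^x(U-f(U))>0$ and $e^x(U'+U)\to0$ as $x\to-\infty$, we have $\kappa>0$. The equation for $U$ becomes
\[
(1-\kappa)\kappa'=G-\kappa^2.
\]
If $\kappa<\sqrt G$ held on $[w_0,\infty)$, then $\kappa$ would be positive, increasing and convergent to zero, which is impossible. At a point where $\kappa=\sqrt G$, we have $\kappa'=0>(\sqrt G)'$. Hence $\kappa\ge\sqrt G$ for all large $w$.

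For the upper bound, let $\tilde\kappa=\sqrt G+C_1/w$ with $C_1\ge w_0$, so that $\tilde\kappa(w_0)>\kappa(w_0)$. At a first point where $\kappa=\tilde\kappa$, we would have $\kappa'\ge\tilde\kappa'$. By \eqref{e:G}, this would give
\[
\frac{2C_1\sqrt G}w+\frac{C_1^2}{w^2}=\kappa^2-G\le|\tilde\kappa'|\le\frac{C\sqrt G}w+\frac{C_1}{w^2},
\]
which is false for large $C_1$. So $\kappa<\tilde\kappa$ on $[w_0,\infty)$.
\end{proof}

\end{document}
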